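\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{The stability property for congestion games with user-specific costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonatomic congestion games with user-specific costs, played day after day with costs that may change over time. A network has the \emph{stability property} if its flows always forget their initial value. This strengthens Milchtaich's uniqueness property. We characterize the stability property for all directed networks, with any number of origin-destination pairs, and more generally for arbitrary strategy sets. It holds exactly when, in each connected part of a matrix recording the elementary changes of route, either every column or every row has at most two nonzero entries. In that case the dynamics is a contraction, for a norm and at a rate that do not depend on the costs. In every other case, periodic affine costs sustain two distinct periodic regimes. For networks the condition can be tested in polynomial time. On two-terminal digraphs and on bidirectional rings, stability is equivalent to uniqueness. In general it is not: on a three-vertex network with the uniqueness property, we give constant costs for which the best-response dynamics fails to converge from almost every initial flow.
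\end{abstract}

\maketitle

\section{Introduction}

An equilibrium predicts the traffic on a network if it is unique and if users who adjust their routes actually reach it. When all users have the same cost functions, both facts follow from the convex potential of Beckmann, McGuire, and Winsten~\cite{BMW}; see also Sandholm~\cite{Sa}. When congestion affects the users in different ways, there is in general no potential, and the shape of the network matters.

Uniqueness has received most of the attention. It holds on parallel routes, by results of Milchtaich~\cite{Mi00} and Konishi~\cite{Ko}. Milchtaich~\cite{Mi05} determined the two-terminal bidirectional networks on which it holds for all costs, and Meunier and Pradeau~\cite{MP} did so for rings with several origin-destination pairs. Less is known about convergence. Cianfanelli and Como~\cite{CC} proved by an $\ell_1$ contraction argument that the logit dynamics converges on parallel routes and their series compositions. They asked what happens on the other networks of Milchtaich's class, and with several origin-destination pairs. Outside that class the dynamics can have several attractors~\cite{CCT}.

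Our aim is to find all the networks on which the long-run traffic is determined by the users' costs alone, whatever the initial state. We allow the costs to change from day to day, as they do over a week, and we obtain a complete answer for arbitrary digraphs and arbitrary origin-destination pairs. There are only two mechanisms. In the first, each elementary change of route involves at most two resources, as on parallel routes. In the second, each resource is involved in at most two elementary changes, as on the rings of~\cite{MP}. Each mechanism yields exponential convergence. As soon as a violation of the first is connected to a violation of the second, the traffic can remember its initial state forever.

The same two families of matrices occur in chemistry. Duvall, Al-Radhawi, Jatkar, and Sontag~\cite{DAJS} showed that they give weakly contractive reaction networks, so the sufficiency of our condition is a nonsmooth counterpart of their theorem. The main new point is its necessity. We prove it by studying products of oblique projections, a tool used by Dupuis and Ishii~\cite{DI} for the Skorokhod problem and by Blanchini and Giordano~\cite{BG} for reaction networks. Duvall~\cite{Du} gives a procedure that searches for a suitable norm on a given reaction network. We are not aware of an earlier classification in either setting.

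\section{Preliminaries on graphs and matrices}

Digraphs are finite and may have parallel arcs. A \emph{path} is directed and has distinct vertices, and $P[u,v]$ is the part of the path $P$ from $u$ to $v$. Two paths with the same ends are \emph{internally disjoint} if they share no arc and no other vertex. A digraph is \emph{bidirectional} if it is obtained from an undirected graph by replacing each edge with two opposite arcs. We identify a set of arcs with its incidence vector. The coordinate $a$ of a vector $z$ is written $z_a$ or $z(a)$.

Consider a matrix with entries in $\{0,1,-1\}$. Two rows, or two columns, are \emph{twins} if they are equal or opposite. A row or a column is \emph{heavy} if it has at least three nonzero entries. A row and a column \emph{meet} if their common entry is nonzero. This relation defines a bipartite graph, whose connected components are the \emph{components} of the matrix. A component is \emph{tangled} if it contains both a heavy row and a heavy column.

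\section{Model}

A \emph{strategy structure} consists of a finite set $A$ of \emph{arcs}, a finite set $L$ of \emph{OD-pairs} and, for each $\ell\in L$, a nonempty family $\cR_\ell$ of subsets of $A$, called \emph{routes}, none of which contains another. The main example is a \emph{network}: $A$ is the arc set of a digraph $D$, each $\ell$ is a pair $(o,d)$ of distinct vertices, and $\cR_\ell$ is the set of paths from $o$ to $d$.

As in~\cite{Mi05,MP}, the users form a bounded interval $I$ with Lebesgue measure $\lambda$, partitioned into measurable and possibly empty sets $I_\ell$, $\ell\in L$. A \emph{strategy profile} is a measurable map $\sigma$ with $\sigma(i)\in\cR_\ell$ for $i\in I_\ell$. Its \emph{flow} is $\int_I\sigma\,d\lambda\in\R^A$. The flows form the polytope $F=\sum_\ell\lambda(I_\ell)\operatorname{conv}\cR_\ell$.

A \emph{cost assignment} gives each user $i$ and each arc $a$ a continuous and strictly increasing function $c^i_a:\R_+\to\R_+$, measurably in $i$. Put $c^i(f)=(c^i_a(f_a))_{a\in A}$, so that a route $r$ costs $c^i(f)\cdot r$. A \emph{class} is a set of users with the same cost functions. We denote by $B(f)$ the set of flows of the profiles in which every user takes a route that is cheapest at $f$. The \emph{equilibrium flows} are the solutions of $f\in B(f)$, and there is always at least one~\cite{Sc,Mi00}. The structure has the \emph{uniqueness property} if there is only one, for every partition and every cost assignment.

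We now let the game be repeated. Fix $\alpha\in(0,1)$ and a cost assignment for each day $n\geq1$, with corresponding map $B_n$. Every day, a fraction $\alpha$ of the traffic, spread evenly over the population, is renewed. The newcomers play an equilibrium among themselves, and the rest of the traffic keeps its routes. A \emph{trajectory} is thus a sequence $(f^n)_{n\geq0}$ in $F$ with
\begin{equation}\label{eq:day}
f^n\in(1-\alpha)f^{n-1}+\alpha B_n(f^n)\qquad(n\geq1).
\end{equation}
Each day is a game of the previous kind with a background load, so a trajectory starts from every $f^0\in F$. When the costs are constant, the constant trajectories are exactly the equilibrium flows. The relation~\eqref{eq:day} is the implicit discretization of the \emph{best-response dynamics} of Gilboa and Matsui~\cite{GM},
\begin{equation}\label{eq:br}
\dot f(t)\in B_t(f(t))-f(t),
\end{equation}
whose solutions are understood to be absolutely continuous curves in $F$.

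The structure has the \emph{stability property} if $f^n-g^n\to0$ for every partition, every $\alpha$, every sequence of cost assignments, and every two trajectories $(f^n)$ and $(g^n)$. The stability property implies the uniqueness property.

Two distinct routes $r,r'\in\cR_\ell$ are \emph{adjacent} if, for some vector $p$ of positive arc costs, they are the only cheapest members of $\cR_\ell$. The vector $r'-r\in\{0,1,-1\}^A$ is then an \emph{exchange}. In a network, two routes are adjacent exactly when their union contains no third route of their OD-pair (Lemma~\ref{lem:adj}). Let $X\subseteq\R^A$ be the span of the exchanges.

Form the matrix with one row for each arc and one column for each pair $\pm\delta$ of exchanges. Delete the zero rows, and keep one row from each class of twins. The result is the \emph{exchange matrix}. It has no twin rows and no twin columns, and a vector of $X$ is determined by its coordinates on the remaining rows.

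\section{Results}

The main theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
For any strategy structure, the following assertions are equivalent.
\begin{itemize}
\item[(i)] The structure has the stability property.
\item[(ii)] For every partition, every $\alpha$, every $N\geq1$, and every $N$-periodic sequence of cost assignments, there is at most one $N$-periodic trajectory.
\item[(iii)] There is a norm on $X$ such that, for every partition, every $\alpha$, and all costs, any two trajectories satisfy
$$\|f^n-g^n\|\leq(1-\alpha)\|f^{n-1}-g^{n-1}\|\qquad(n\geq1).$$
\item[(iv)] No component of the exchange matrix is tangled.
\end{itemize}
If they fail, then for every small enough $\alpha$, assertion \textup{(ii)} fails with affine cost functions and finitely many classes.
\end{theorem}

The case $N=1$ of (ii) is the uniqueness property. Assertion (iii) involves the costs of one day at a time, so it is also a statement about games with constant costs. Condition (iv) holds on parallel arcs, and whenever the routes of each OD-pair are the bases of a matroid, because every exchange then has two nonzero entries. The same condition governs the continuous-time dynamics~\eqref{eq:br}; see Section~\ref{subsec:cont}.

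Section~\ref{sec:net} turns to networks. On the two families for which uniqueness was characterized in~\cite{Mi05} and~\cite{MP}, stability comes at no extra price. For the first family we allow arbitrary digraphs, and Proposition~\ref{prop:two} describes the networks explicitly.

\begin{theorem}\label{thm:equiv}
For a network with a single OD-pair, and for a bidirectional ring with any OD-pairs, the uniqueness property and the stability property are equivalent.
\end{theorem}

A network may have exponentially many exchanges, and it is NP-complete to decide whether a given arc lies on a route~\cite{FHW}. Neither fact prevents an efficient test.

\begin{theorem}\label{thm:algo}
Given a digraph and a set of OD-pairs, one can decide in polynomial time whether the network has the stability property.
\end{theorem}

Finally, Section~\ref{subsec:example} shows that uniqueness does not imply convergence, even when the costs do not vary.

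\begin{theorem}\label{thm:example}
There is a bidirectional network with three vertices and two OD-pairs that has the uniqueness property, and a constant assignment of affine costs on it, such that the solution of~\eqref{eq:br} has no limit for almost every initial flow.
\end{theorem}

\section{Proof of the characterization}\label{sec:proof}

\subsection{Proof strategy and some preliminary results}

The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. We prove (iv)$\Rightarrow$(iii) in Section~\ref{subsec:pos}. In Section~\ref{subsec:neg}, we build two periodic trajectories from a tangled component.

Let $z\in X$. An exchange $\delta$ \emph{follows} $z$ if $\delta_az_a\geq0$ for all $a$, with at least one strict inequality. It \emph{opposes} $z$ if $\delta_az_a<0$ for some $a$. A vector is \emph{admissible for} $z$ if it is a nonnegative combination of exchanges that do not follow $z$.

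\begin{lemma}\label{lem:path}
Let $p,p'\in\R_+^A$. Let $r$ be a cheapest member of $\cR_\ell$ for $p$, and $r'$ a cheapest member for $p'$. Then $r'-r$ is a sum, possibly empty, of exchanges $\delta$ satisfying $(p'-p)\cdot\delta\leq0$.
\end{lemma}

\begin{proof}
Let $q$ be equal to $1$ on $r$ and to $|A|+1$ elsewhere. No other route of $\cR_\ell$ is contained in $r$, so $r$ is the only cheapest route for $q$, and hence for $p+\eta q$ with $\eta>0$. We can therefore choose positive vectors $\tilde p$ and $\tilde p'$, arbitrarily close to $p$ and $p'$, whose only cheapest routes are $r$ and $r'$ respectively. These conditions are open.

Three distinct $0/1$ vectors are affinely independent. Hence the cost vectors for which three given routes are tied form a subspace of codimension two, and we may assume that the segment from $\tilde p$ to $\tilde p'$ avoids all these subspaces. Along the segment, the cheapest route changes finitely many times and never returns to an earlier value. At a change from $s$ to $s'$, these two routes are the only cheapest ones. So $s'-s$ is an exchange, and $(\tilde p'-\tilde p)\cdot(s'-s)<0$.

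There are finitely many possible sequences of routes. One of them occurs for $(\tilde p,\tilde p')$ arbitrarily close to $(p,p')$, and we pass to the limit.
\end{proof}

\begin{lemma}\label{lem:adm}
Let $f,g\in F$. Then $f-g\in X$ and, for any cost assignment, every vector of $B(f)-B(g)$ is admissible for $f-g$.
\end{lemma}

\begin{proof}
Every route is cheapest for some cost vector. By Lemma~\ref{lem:path}, the difference of two routes of an OD-pair lies in $X$, and so does $f-g$.

If $\delta$ follows $f-g$, then $(c^i(f)-c^i(g))\cdot\delta>0$ for every user $i$, since the costs are strictly increasing. By Lemma~\ref{lem:path}, a cheapest route of $i$ at $f$ minus a cheapest route of $i$ at $g$ is thus admissible for $f-g$. The admissible vectors form a finitely generated cone, which is closed and convex, so we may integrate over $i$.
\end{proof}

For a component $K$ of the exchange matrix, let $X_K\subseteq\R^A$ be the span of the exchanges that are columns of $K$. These spaces have disjoint supports, and $X$ is their direct sum. For $z,\delta\in X$, twin arcs give the same product $\delta_az_a$. So whether an exchange of $K$ follows $z$ can be read on the rows of $K$.

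\subsection{If no component is tangled, the stability property holds}\label{subsec:pos}

\begin{proposition}\label{prop:norm}
If no component is tangled, there is a norm on $X$ such that $\|z\|\leq\|z-w\|$ whenever $w$ is admissible for $z$.
\end{proposition}

\begin{proof}
It is enough to define a norm on each $X_K$ and to add these norms. So let $z,w\in X_K$ with $z\neq0$.

\smallskip
\emph{If $K$ has no heavy column,} put $\|z\|=\sum_a|z_a|$, where $a$ ranges over the rows of $K$. Let $y_a\in\{0,1,-1\}$ be the sign of $z_a$ for these rows. For an exchange $\delta$, the sum $\sum_ay_a\delta_a$ has at most two nonzero terms, each equal to $\pm1$. If the sum is positive, no term is negative, and $\delta$ follows $z$. Hence $\sum_ay_aw_a\leq0$, and
$$\|z\|=\sum_ay_az_a\leq\sum_ay_a(z_a-w_a)\leq\|z-w\|.$$

\smallskip
\emph{If $K$ has no heavy row,} let $\delta_1,\ldots,\delta_m$ be its columns and put
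$$\|z\|=\min\Big\{\max_j|t_j|:\ z=\sum_jt_j\delta_j\Big\}.$$
Write $z-w=\sum_js_j\delta_j$ with $\max_j|s_j|=\|z-w\|$. Since $w$ is admissible, we can write $w=\sum_j\mu_j\delta_j$, where $\varepsilon\mu_j\leq0$ whenever $\varepsilon\in\{1,-1\}$ and $\varepsilon\delta_j$ follows $z$. Put $t=s+\mu$, so that $z=\sum_jt_j\delta_j$. Call a column $j$ \emph{maximal} if $|t_j|$ is maximal.

Some maximal column meets a row on which $z$ is nonzero. Otherwise, every row meeting a maximal column has $z_a=0$, so it meets exactly one other column, and that column is maximal too. By connectivity all columns are then maximal and $z=0$, a contradiction.

Let $j$ be such a column and let $\varepsilon$ be the sign of $t_j$. For each row $a$ meeting it, $\varepsilon\delta_j(a)z_a$ equals $|t_j|$, or $|t_j|\pm t_{j'}$ for some other column $j'$, and is therefore nonnegative. One of these products is nonzero, so $\varepsilon\delta_j$ follows $z$. Consequently
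$$\|z\|\leq|t_j|=\varepsilon s_j+\varepsilon\mu_j\leq\varepsilon s_j\leq\|z-w\|.\qedhere$$
\end{proof}

Let $z^n=f^n-g^n$ be the difference of two trajectories. By~\eqref{eq:day} and Lemma~\ref{lem:adm}, we have $(1-\alpha)z^{n-1}=z^n-w$ with $w$ admissible for $z^n$. Proposition~\ref{prop:norm} gives (iii).

\subsection{If a component is tangled, a counterexample exists}\label{subsec:neg}

Let $K$ be a tangled component. If a row $a$ and a column $\delta$ of $K$ meet, define the \emph{pivot}
$$\pi_{a,\delta}:X_K\to X_K,\qquad z\mapsto z-z_a\delta_a\,\delta.$$
It moves $z$ along $\delta$ until the coordinate $a$ vanishes, and it is unchanged when $\delta$ is replaced by $-\delta$. Let $\cS$ be the set of all products of pivots, including the identity.

\subsubsection{An expanding product of pivots}

\begin{proposition}\label{prop:expand}
Some element of $\cS$ has an algebraically simple real eigenvalue larger than $1$.
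\end{proposition}

\begin{proof}
Among the paths of the bipartite graph of $K$ that join a heavy column to a heavy row, take a shortest one,
$$\delta_1,a_1,\delta_2,a_2,\ldots,\delta_k,a_k\qquad(k\geq1).$$
By minimality, every row or column in its interior has exactly two nonzero entries, and $\delta_1$ does not meet $a_k$ if $k\geq2$. So the path has no chord. Choose two rows $b_1,b_2$ that meet $\delta_1$ and differ from $a_1$. Choose two columns $\gamma_1,\gamma_2$ that meet $a_k$ and differ from $\delta_k$. None of the four lies on the path. Choose the signs of the columns so that
$$\delta_{m+1}(a_m)=-\delta_m(a_m)\quad(m<k),\qquad\gamma_1(a_k)=\gamma_2(a_k)=-\delta_k(a_k).$$

Let $W$ be the subspace of $X_K$ on which the coordinates $a_1,\ldots,a_k$ vanish. The product $\Pi=\pi_{a_1,\delta_1}\cdots\pi_{a_k,\delta_k}$, whose rightmost factor acts first, is the projection onto $W$ along the span of $\delta_1,\ldots,\delta_k$. For $i,j\in\{1,2\}$, define
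$$v_j=\delta_1+\cdots+\delta_k+\gamma_j\in W,\qquad\varphi_i(z)=\delta_1(b_i)\,z(b_i),$$
$$T_{ij}=\pi_{a_k,\gamma_j}\,\pi_{a_{k-1},\delta_k}\cdots\pi_{a_1,\delta_2}\,\pi_{b_i,\delta_1}\in\cS.$$
Applied to $z\in W$, the successive factors of $T_{ij}$ subtract $\varphi_i(z)\delta_1,\ldots,\varphi_i(z)\delta_k$, and finally $\varphi_i(z)\gamma_j$. Hence
\begin{equation}\label{eq:T}
T_{ij}z=z-\varphi_i(z)v_j\qquad(z\in W).
\end{equation}
Let $G$ be the $2\times2$ matrix with entries
$$G_{ij}=\varphi_i(v_j)=1+\delta_1(b_i)\gamma_j(b_i)\in\{0,1,2\}.$$

\begin{claim}\label{claim:nonzero}
We have $v_1\neq v_2$, and $\varphi_1-\varphi_2$ is not identically zero on $W$. If $G$ is singular and $G_{ij}=0$, then $v_j\neq0$ and $\varphi_i$ is not identically zero on $W$.
\end{claim}

The columns $\gamma_1,\gamma_2$ are not twins, so $v_1\neq v_2$. The rows $b_1,b_2$ are not twins, so $\varphi_1-\varphi_2$ is not zero on $X_K$. It vanishes on $\delta_1,\ldots,\delta_k$, so it is not zero on $W$.

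Suppose that $k\geq2$. By minimality of the path, the rows $b_i$ and the columns $\gamma_j$ are not heavy. The entries of $G$ different from $1$ therefore lie in distinct rows and in distinct columns. If there is such an entry, then $\det G$ is $\pm(x-1)$ or $\pm(xy-1)$ with $x,y\in\{0,2\}$, and $G$ is nonsingular. So the hypothesis of the last assertion forces $k=1$. Then $v_j=\delta_1+\gamma_j\neq0$, because $\delta_1$ and $\gamma_j$ are not twins. Likewise $\varphi_i$ is not zero on $W$, because $b_i$ and $a_1$ are not twins. This proves the claim.

\smallskip
\emph{If $G$ is nonsingular,} we may swap $\gamma_1$ and $\gamma_2$ so that $\det G<0$. The vectors $v_1,v_2$ span a plane $U\subseteq W$, which is invariant under $\Phi=T_{22}T_{11}\Pi$. By~\eqref{eq:T}, the restriction of $\Phi$ to $U$ has trace $2-G_{11}-G_{22}+G_{12}G_{21}$ and determinant $(1-G_{11})(1-G_{22})$. Its characteristic polynomial thus takes the value $\det G<0$ at $1$, and has one root on each side of $1$. Moreover, $\Phi$ induces the identity on $W/U$ and zero on $X_K/W$. The larger root is the eigenvalue we want.

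\smallskip
\emph{If $G$ is singular,} then it has a zero entry, or a row or column equal to $(2,2)$, or all its entries equal to $1$. In each case we find a projection $\Pi_0\in\cS$ onto a subspace $W_0$, and an element of $\cS$ that acts on $W_0$ as
$$z\mapsto z+\varphi(z)v,\qquad\text{where }0\neq v\in W_0,\quad\varphi(v)=0,\quad\varphi|_{W_0}\neq0.$$
In the first three cases below, $\Pi_0=\Pi$ and $W_0=W$. We use~\eqref{eq:T} and Claim~\ref{claim:nonzero} throughout.
\begin{itemize}
\item If $G_{ij}=0$, then $T_{ij}$ has the required form.
\item If $G_{i1}=G_{i2}=2$, then $T_{i1}T_{i2}z=z+\varphi_i(z)(v_1-v_2)$.
\item If $G_{1j}=G_{2j}=2$, then $T_{1j}T_{2j}z=z+(\varphi_2-\varphi_1)(z)\,v_j$.
\item If all entries equal $1$, then $\Pi_0=T_{11}\Pi$ is a projection onto $W_0=W\cap\ker\varphi_1$. On this space, $T_{12}T_{21}z=z+\varphi_2(z)(v_2-v_1)$. Since $W=W_0\oplus\R v_1$ and $\varphi_1-\varphi_2$ vanishes at $v_1$, the form $\varphi_2$ is not zero on $W_0$.
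\end{itemize}
Put $\psi=\varphi\circ\Pi_0\neq0$. Taking powers, we see that $\cS$ contains the map $z\mapsto\Pi_0z+n\psi(z)v$ for every $n\geq1$.

We finish with an irreducibility argument, familiar from the theory of the joint spectral radius~\cite{BW}. Let $Y$ be the span of the vectors $\Psi v$, $\Psi\in\cS$. It is invariant under all pivots. If $z\in Y$ and $z_a\neq0$ for a row $a$ of $K$, then $Y$ contains every column $\delta$ meeting $a$, because $z-\pi_{a,\delta}z=z_a\delta_a\delta$. Since $v\neq0$ and $K$ is connected, $Y=X_K$. Hence there is $\Psi\in\cS$ with $\psi(\Psi v)\neq0$.

The maps $\Phi_n:z\mapsto\Pi_0\Psi z+n\psi(\Psi z)v$ belong to $\cS$. As $n\to\infty$, the map $\Phi_n^2/n^2$ tends to a map of rank one with the simple eigenvalue $\psi(\Psi v)^2>0$. For large $n$, the map $\Phi_n^2$ therefore has a simple real eigenvalue larger than $1$.
\end{proof}

\subsubsection{From the product to a periodic difference of flows}

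An \emph{$\alpha$-pump} of period $N$ is an $N$-periodic sequence $(z^n)_{n\in\mathbb Z}$ in $X$, not identically zero, such that each $z^n-(1-\alpha)z^{n-1}$ is a nonnegative combination, possibly empty, of exchanges that oppose $z^n$.

\begin{lemma}\label{lem:pump}
If a component is tangled, there is an $\alpha$-pump for every small enough $\alpha$. It can be chosen to use at most one exchange on each day.
\end{lemma}

\begin{proof}
Let $\pi_N\cdots\pi_1$ be the product given by Proposition~\ref{prop:expand}. Replace each $\pi_n$ by $\tilde\pi_n=(1-\theta)\,\mathrm{id}+\theta\pi_n$, where $\theta<1$. A simple real eigenvalue persists under small real perturbations. So for $\theta$ close to $1$, the new product has an eigenvector $u^0$ with a real eigenvalue $\rho>1$. Put $u^n=\tilde\pi_nu^{n-1}$ for $1\leq n\leq N$.

Suppose that $\pi_n=\pi_{a,\delta}$. If $u^{n-1}_a=0$, then $u^n=u^{n-1}$. Otherwise, $u^n-u^{n-1}$ is a positive multiple of the exchange $\delta^n\in\{\delta,-\delta\}$ for which $\delta^n_au^{n-1}_a<0$. Since $u^n_a=(1-\theta)u^{n-1}_a$, this exchange opposes $u^n$.

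Let $\beta=\rho^{-1/N}$ and $z^n=\beta^nu^n$. Then $z^N=z^0$, and we extend the sequence periodically. It satisfies
$$z^n=\beta z^{n-1}+\tau_n\delta^n,$$
where $\tau_n\geq0$, not all $\tau_n$ vanish, and $\delta^n$ opposes $z^n$ whenever $\tau_n>0$. This is a $(1-\beta)$-pump.

Now keep the vectors $\tau_n\delta^n$ fixed and let $\beta$ vary. The periodic solution $z^n=\sum_{j\geq0}\beta^j\tau_{n-j}\delta^{n-j}$ is continuous in $\beta$, so the strict inequalities persist for all $\beta$ in an open interval. For every small enough $\alpha$, some power $(1-\alpha)^j$ with $j\geq1$ lies in this interval. Inserting $j-1$ days without any exchange before each day gives an $\alpha$-pump.
\end{proof}

\subsubsection{Definition of the cost functions}

The next lemma, together with Lemma~\ref{lem:pump}, completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:costs}
Given an $\alpha$-pump of period $N$, there are a partition and an $N$-periodic sequence of affine cost assignments, with finitely many classes, that have two distinct $N$-periodic trajectories. Along each of them, every user has a single cheapest route on every day.
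\end{lemma}

\begin{proof}
Give every $I_\ell$ the same positive measure, and fix a route $r_\ell\in\cR_\ell$. Write
$$z^n-(1-\alpha)z^{n-1}=\alpha\sum_km_{nk}(r'_{nk}-r_{nk}),$$
where $m_{nk}>0$, the routes $r_{nk}$ and $r'_{nk}$ are adjacent, and $r'_{nk}-r_{nk}$ opposes $z^n$. After scaling the pump down, we can choose for each day $n$ disjoint sets $I_{nk}$ of measure $m_{nk}$, each contained in the appropriate $I_\ell$. All these choices are periodic in $n$.

Let $b^n$ be the flow obtained when the users of each $I_{nk}$ take $r_{nk}$ and the other users of each $I_\ell$ take $r_\ell$. Let $\hat b^n$ be defined in the same way, with $r'_{nk}$ in place of $r_{nk}$. The flows
$$g^n=\alpha\sum_{j\geq0}(1-\alpha)^jb^{n-j},\qquad f^n=\alpha\sum_{j\geq0}(1-\alpha)^j\hat b^{n-j}$$
belong to $F$ and are periodic. They satisfy $g^n=(1-\alpha)g^{n-1}+\alpha b^n$ and $f^n=(1-\alpha)f^{n-1}+\alpha\hat b^n$, and their difference $f^n-g^n$ is $z^n$. It remains to choose costs for which $b^n\in B_n(g^n)$ and $\hat b^n\in B_n(f^n)$. Let $\Lambda$ be a large constant.

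On day $n$, a user of $I_\ell$ outside the sets $I_{nk}$ gets the costs $c_a(x)=x+\Lambda(1-r_\ell(a))$. The only cheapest route of this user is $r_\ell$, at every flow.

For the users of $I_{nk}$, put $\delta=r'_{nk}-r_{nk}$, and let $p$ be a positive vector witnessing the adjacency of the two routes. Since $\delta$ opposes $z^n$, there is a positive vector $\omega$ with $\sum_a\omega_a\delta_az^n_a<0$. Put
\begin{equation}\label{eq:cost}
c_a(x)=\Lambda p_a+\omega_a\Big(x-\frac{f^n_a+g^n_a}{2}\Big).
\end{equation}
For large $\Lambda$, these functions are nonnegative on $\R_+$, and only $r_{nk}$ and $r'_{nk}$ can be cheapest at a flow of $F$. The cost of $r'_{nk}$ minus the cost of $r_{nk}$ is $\frac12\sum_a\omega_a\delta_az^n_a<0$ at $f^n$, and is the opposite number at $g^n$.
\end{proof}

\section{When the routes are the paths of a digraph}\label{sec:net}

\subsection{Exchanges and stages}

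\begin{lemma}\label{lem:adj}
In a network, two distinct routes $r,r'$ of an OD-pair are adjacent if and only if $r\cup r'$ contains no third route of this OD-pair.
\end{lemma}

\begin{proof}
Suppose that $r$ and $r'$ are both cheapest. The cost of each arc of $r\cup r'$ is then the difference between the distances from the origin to its head and to its tail. So every route contained in $r\cup r'$ is cheapest. Conversely, suppose that the union contains no third route. Take the cost $1$ on $r\cap r'$, the cost $1/|r\setminus r'|$ on $r\setminus r'$, the cost $1/|r'\setminus r|$ on $r'\setminus r$, and a large cost elsewhere.
\end{proof}

Fix an OD-pair $(o,d)$. Let $o=x_0,x_1,\ldots,x_m=d$ be the vertices common to all its routes, in their order along one route. The paths from $x_{i-1}$ to $x_i$ form the $i$th \emph{stage}.

Let $V_i$ be the set of vertices reachable from $o$ in $D-x_i$, with $V_0=\emptyset$. We have $x_j\notin V_i$ for $j\geq i$, since otherwise some route would avoid $x_i$. Hence $V_{i-1}\subseteq V_i$, and all routes visit the $x_i$ in the same order. On a path of the $i$th stage, every vertex except $x_i$ lies in $V_i\setminus V_{i-1}$. It follows that different stages use disjoint sets of arcs, and that the routes are exactly the concatenations of one path from each stage. By Lemma~\ref{lem:adj}, the exchanges of $(o,d)$ are the differences of two paths of one stage whose union contains no third path of that stage.

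By Menger's theorem, a stage with at least two paths contains two internally disjoint paths $P$ and $Q$. An \emph{ear} is a path with at least one arc that has its two ends on $P\cup Q$, and has no other vertex and no arc in $P\cup Q$. It is \emph{forward} unless its last vertex precedes its first vertex on $P$ or on $Q$. A forward ear $e$ extends in exactly one way, by arcs of $P\cup Q$, to a path $R_e$ of the stage. The vectors $P-Q$, $P-R_e$, and $R_e-Q$ are exchanges.

\subsection{Explicit description of the networks with a single OD-pair}

Condition (c) below is the directed counterpart of Milchtaich's nearly parallel networks~\cite{Mi05}.

\begin{proposition}\label{prop:two}
For a network with a single OD-pair, the following assertions are equivalent.
\begin{itemize}
\item[(a)] The network has the uniqueness property.
\item[(b)] The network has the stability property.
\item[(c)] In each stage with at least two paths, for some (equivalently, every) pair $P,Q$ of internally disjoint paths, the forward ears are pairwise arc-disjoint and all have the same unordered pair of ends.
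\end{itemize}
When they hold, the paths of such a stage are $P$, $Q$, and the paths $R_e$. In particular there are at most $|A|$ of them.
\end{proposition}

We first isolate two obstructions to uniqueness.

\begin{lemma}\label{lem:obs}
Suppose that three exchanges $\delta_1,\delta_2,\delta_3$, restricted to three arcs, are equal to
$$(1,1,1),\qquad(1,0,1),\qquad(1,\varepsilon,0)$$
with $\varepsilon=\pm1$, possibly after changing the signs of some coordinates and of some exchanges. Then the uniqueness property fails.
\end{lemma}

\begin{proof}
If $\varepsilon=1$, then $z=3(-\delta_1)+2\delta_2+2\delta_3$ restricts to $(1,-1,-1)$. If $\varepsilon=-1$, then $z=3\delta_1+4(-\delta_2)+2\delta_3$ restricts to $(1,1,-1)$. In both cases the three exchanges in the sum oppose $z$. The constant sequence $z$ is thus a pump of period $1$, and Lemma~\ref{lem:costs} gives two distinct equilibrium flows.
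\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We know that (b) implies (a). We work in one stage, and call its ends $o$ and $d$.

\smallskip
\emph{Assertion \textup{(a)} implies \textup{(c)} for every pair $P,Q$.} Let $e\neq e'$ be forward ears, and put $R=R_e$ and $R'=R_{e'}$. Each arc splits $\{P,Q,R,R'\}$ into the paths that contain it and those that do not. We name a split by one of its sides, so that $[PR]$ and $[QR']$ are the same split. Up to a global sign, the split of an arc determines its entries in five exchanges:
$$\begin{array}{c|rrrrr}
&P-Q&P-R&P-R'&R-Q&R'-Q\\\hline
{[P]}&1&1&1&0&0\\
{[Q]}&1&0&0&1&1\\
{[R]}&0&-1&0&1&0\\
{[PR]}&1&0&1&1&0\\
{[PR']}&1&1&0&0&1\\
{[PQ]}&0&1&1&-1&-1
\end{array}$$
By Lemma~\ref{lem:obs}, the three splits on a line of the next table cannot all occur.
$$\begin{array}{c|l|l|r}
&\text{splits}&\delta_1,\ \delta_2,\ \delta_3&\varepsilon\\\hline
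1&[PR'],\ [P],\ [Q]&P-Q,\ \ R'-Q,\ \ P-R&1\\
2&[P],\ [PR],\ [PR']&P-Q,\ \ P-R,\ \ P-R'&1\\
3&[PQ],\ [P],\ [R]&P-R,\ \ R-Q,\ \ P-R'&1\\
4&[PQ],\ [PR],\ [R]&R-Q,\ \ P-R,\ \ P-R'&-1
\end{array}$$
The same holds after swapping $P$ with $Q$, or $R$ with $R'$.

The split $[R]$ occurs, because some arc of $e$ is not on $e'$. An arc of $P\setminus R'$ has split $[P]$ or $[PR]$, and an arc of $Q\setminus R$ has split $[Q]$ or $[PR]$. So if $[PR]$ does not occur, then $[P]$ and $[Q]$ do, and lines 1 and 3 exclude $[PR']$ and $[PQ]$. The situation is symmetric if $[PR']$ does not occur. If both $[PR]$ and $[PR']$ occur, lines 2 and 4 exclude $[P]$, $[Q]$, and $[PQ]$. In all cases $[PQ]$ is excluded, so $e$ and $e'$ are arc-disjoint. Two possibilities remain.

If neither $[PR]$ nor $[PR']$ occurs, then $R$ and $R'$ contain the same arcs of $P\cup Q$. Hence $e$ and $e'$ have the same first vertex and the same last vertex.

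If neither $[P]$ nor $[Q]$ occurs, then each arc of $P\cup Q$ lies on exactly one of $R$ and $R'$. We may assume that $R$ starts along $P$ and $R'$ along $Q$. One of the two paths ends along $P$, and the other along $Q$. If $R'$ ended along $Q$, it would contain no arc of $P$, and $R$ would contain $P$, which is impossible. So
$$R=P[o,u]\,e\,Q[v,d],\qquad R'=Q[o,v']\,e'\,P[u',d].$$
Since each arc of $P\cup Q$ is covered exactly once, $u=u'$ and $v=v'$.

\smallskip
\emph{Assertion \textup{(c)} for some pair $P,Q$ implies \textup{(b)}.} A path of the stage other than $P$ and $Q$ contains an ear. Its first ear is forward, and so is its last ear, since otherwise a vertex would be repeated. These two ears have the same pair of ends $\{u,v\}$, so they coincide. The path is therefore some $R_e$, which proves the last statement of the proposition.

We check that no column is heavy. Two arcs of the stage are twins if they lie on the same paths of the stage, or on complementary sets of paths.

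Suppose that all forward ears have the same direction. Every arc used by the stage then lies on exactly one of its paths, or on all but one. We attach the arc to this exceptional path. Arcs attached to the same path are twins, and the difference of two paths is supported on the arcs attached to them.

Suppose that both directions occur. Then $u$ and $v$ are inner vertices of different paths, say $u\in P$ and $v\in Q$. The arcs of $P[o,u]\cup Q[o,v]$ are twins, and so are those of $P[u,d]\cup Q[v,d]$, and those of each forward ear. If $e$ and $e'$ have opposite directions, then $R_e\cup R_{e'}$ contains $P$, so $R_e-R_{e'}$ is not an exchange. Every other difference of two paths is supported on two of these sets of twins.

In both cases Theorem~\ref{thm:main} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Only the rings remain. Meunier and Pradeau~\cite[Theorem~1]{MP} proved that a bidirectional ring has the uniqueness property if and only if each arc lies on at most two routes. Each OD-pair of a ring contributes one column to the exchange matrix, supported on its two routes. So the uniqueness property implies that no row is heavy, and Theorem~\ref{thm:main} applies.
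\end{proof}

\subsection{How to test the stability property}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
For each OD-pair, compute the vertices $x_0,\ldots,x_m$ by reachability tests. List the paths of each stage by backtracking, extending a partial path only if it can be completed. This produces the paths with polynomial delay~\cite{RT}.

If some stage has more than $|A|$ paths, stop and answer no. This is correct by Proposition~\ref{prop:two}, since all users may be given this OD-pair. Otherwise, every stage has been listed in full. We then obtain all exchanges by testing, for each pair of paths of a stage, whether its union contains a third one. It remains to merge twins, compute the components, and check condition (iv).
\end{proof}

Braess's paradox can likewise be detected in polynomial time on two-terminal digraphs without first identifying the useful arcs~\cite{CGS}.

\section{Discussion}

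\subsection{Continuous time and the logit dynamics}\label{subsec:cont}

\begin{corollary}\label{cor:cont}
If no component is tangled, any two solutions of~\eqref{eq:br} satisfy
$$\|f(t)-g(t)\|\leq e^{-t}\|f(0)-g(0)\|$$
for the norm of Proposition~\ref{prop:norm}. With constant costs, every solution therefore converges exponentially to the equilibrium flow. If a component is tangled, there are time-periodic affine costs for which~\eqref{eq:br} has two distinct periodic solutions.
\end{corollary}

\begin{proof}
Put $z=f-g$. For almost every $t$, both $z$ and $\|z\|$ are differentiable at $t$, and $\dot z=w-z$ with $w$ admissible for $z(t)$. Then $z(t-h)=(1+h)z(t)-hw+o(h)$ for $h>0$. Proposition~\ref{prop:norm} gives $\|z(t-h)\|\geq(1+h)\|z(t)\|-o(h)$. Hence $\frac{d}{dt}\|z\|\leq-\|z\|$ almost everywhere.

For the converse, take the pump of Lemma~\ref{lem:pump} and the construction of Lemma~\ref{lem:costs}. Put $h=-\ln(1-\alpha)$. On the interval $[(n-1)h,nh]$, solve $\dot f=\hat b^n-f$ and $\dot g=b^n-g$, starting from $f^{n-1}$ and $g^{n-1}$. These solutions end at $f^n$ and $g^n$. If day $n$ uses the exchange $\delta$, then $e^t(f(t)-g(t))$ moves in the direction of $\delta$ during this interval. As $\delta$ opposes it at the end of the interval, it does so throughout. We can therefore use the costs~\eqref{eq:cost}, with $f(t)$ and $g(t)$ in place of $f^n$ and $g^n$.
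\end{proof}

In the \emph{logit dynamics}, $B_t(f)$ is replaced by the flow obtained when each user takes each route with probability proportional to $\exp(-\eta\cdot\text{cost})$, for a fixed $\eta>0$.

\begin{corollary}\label{cor:logit}
On an acyclic network or a bidirectional ring with the stability property, the logit dynamics satisfies the inequality of Corollary~\ref{cor:cont}, for every $\eta$ and any number of OD-pairs.
\end{corollary}

\begin{proof}
In an acyclic network, two forward ears with the same ends have the same direction. By Proposition~\ref{prop:two}, the difference of any two distinct paths of a stage is then an exchange. This is also true on a ring.

The logit distribution on routes is the product of the logit distributions on the stages. Within a stage, a logit choice minimizes the cost after independent Gumbel noises have been subtracted from the costs of the paths. Use the same noises at $f$ and at $g$. The paths $r'$ and $r$ chosen by user $i$ at $f$ and at $g$ satisfy $(c^i(f)-c^i(g))\cdot(r'-r)\leq0$. So $r'-r$ is zero, or is an exchange that does not follow $f-g$. The conclusion of Lemma~\ref{lem:adm} therefore holds for the logit response, and the proof of Corollary~\ref{cor:cont} applies.
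\end{proof}

In particular, the logit dynamics converges on every acyclic two-terminal network with the uniqueness property. This answers, for acyclic networks, the question of Cianfanelli and Como~\cite{CC} on nearly parallel networks.

\subsection{A unique equilibrium that is not reached}\label{subsec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take the bidirectional network with vertices $u,v,x$, edges $ux$ and $xv$, and four parallel edges $e_2,\ldots,e_5$ between $u$ and $v$. The OD-pairs are $(u,v)$ and $(x,u)$. The routes of $(u,v)$ are the path $r_1$ through $x$ and the paths $r_j$ using $e_j$, for $j=2,\ldots,5$. The routes of $(x,u)$ are the arc $r'_1=(x,u)$ and the paths $r'_j$ using $(x,v)$ and then $e_j$. Any two routes of an OD-pair are adjacent.

Write a vector of $X$ as $z=\sum_jy_jr_j+\sum_jy'_jr'_j$, with $\sum_jy_j=\sum_jy'_j=0$. Each $y_j$ and each $y'_j$ is the coordinate of $z$ on an arc used only by the corresponding route. The coordinate on $(x,v)$ is $\zeta=y_1-y'_1$.

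\smallskip
\emph{The uniqueness property holds.} Let $z=f-g$ be the difference of two equilibrium flows. We claim that $y_1\zeta\geq0$ implies $y=0$. By swapping $f$ and $g$, we may assume that $y_1\geq0$ and $\zeta\geq0$. Let $S$ be the set of indices $j$ for which $r_j$ is strictly more expensive at $f$ than at $g$. It is the same for all users. We have $y_j\geq0$ on $S$ and $y_j\leq0$ outside $S$. No user can take a route outside $S$ at $g$ and a route in $S$ at $f$. Hence $\sum_{j\in S}y_j\leq0$, and $y=0$.

For the second OD-pair, subtract the cost of $(x,v)$ from the costs of all routes. The same argument shows that $y'_1\zeta\leq0$ implies $y'=0$.

Now if $y\neq0$, then $y_1(y_1-y'_1)<0$, so $y'_1\neq0$. Likewise, if $y'\neq0$, then $y'_1(y'_1-y_1)<0$, so $y_1\neq0$. If $z\neq0$, both inequalities thus hold, and their sum is $\zeta^2<0$. Therefore $z=0$.

\smallskip
\emph{An unstable linear system.} For positive constants $\kappa_1,\kappa_2,\kappa_3$, let $\dot z=Jz$ be the linear system on $X$ defined by nine transfers between routes, with the following signed rates:
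$$r_1\xrightarrow{\ \kappa_1\zeta\ }r_2\xrightarrow{\ y_2\ }r_3\xrightarrow{\ y_3\ }r_4\xrightarrow{\ y_4\ }r_1,$$
$$r'_1\xrightarrow{\ \kappa_2y'_1\ }r'_2\xrightarrow{\ y'_2\ }r'_3\xrightarrow{\ y'_3\ }r'_4\xrightarrow{\ y'_4\ }r'_1,\qquad r'_5\xrightarrow{\ \kappa_2(y'_5+\kappa_3\zeta)\ }r'_1.$$
The rate of a transfer from $r$ to $\tilde r$ is a positive combination of coordinates $z_a$ with $a\in r\setminus\tilde r$. Hence
$$Jz=-\sum_{k=1}^9(w_k\cdot z)\,\delta_k,$$
where $\delta_k=r-\tilde r$ is an exchange, and $w_k\geq0$ is supported on the arcs where $\delta_k=1$.

Put $h(s)=(1+s)^{-1}+(1+s)^{-2}+(1+s)^{-3}$. We look for an eigenvector with eigenvalue $s$, normalized by $\zeta=1$. The equations for the indices $j\geq2$, together with $\sum_jy_j=\sum_jy'_j=0$, give
$$y_1=-\kappa_1h(s),\qquad y'_5=-\frac{\kappa_2\kappa_3}{s+\kappa_2},\qquad y'_1\,(1+\kappa_2h(s))=-y'_5.$$
The equations for the index $1$ follow by summation. The remaining condition $y_1-y'_1=1$ reads
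\begin{equation}\label{eq:char}
\kappa_1h(s)+\kappa_3\,\frac{\kappa_2}{(s+\kappa_2)(1+\kappa_2h(s))}=-1.
\end{equation}
We have $h(2\mathrm i)=-(1+68\mathrm i)/125$. So we can fix $s$ with $\operatorname{Re}s>0$, $\operatorname{Re}h(s)<0$, and $\operatorname{Im}h(s)\neq0$. Then $-1$ lies in the interior of the cone spanned by $h(s)$ and $1/h(s)$. As $\kappa_2\to\infty$, the argument of the fraction in~\eqref{eq:char} tends to that of $1/h(s)$. For large $\kappa_2$, equation~\eqref{eq:char} therefore has a solution with $\kappa_1,\kappa_3>0$.

Multiply all $w_k$ by a large constant, so that $J$ has an eigenvalue of real part larger than $1$. Then perturb them slightly, keeping this property, so that each $w_k$ has exactly the sign pattern of $\delta_k$.

\smallskip
\emph{The cost functions.} Take nine groups of users, each of measure $1$. Let $f^*$ be the flow obtained when group $k$ is split equally between the two routes $r,\tilde r$ of $\delta_k=r-\tilde r$. Index the users of this group by $\xi\in[-\frac12,\frac12]$. Give user $\xi$ the costs
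$$c_a(t)=\Lambda p_a+\omega_a(t-f^*_a),$$
with $\xi$ added on one fixed arc of $r\setminus\tilde r$. Here $p$ witnesses the adjacency of $r$ and $\tilde r$, and $\omega_a$ equals $|w_k(a)|$ on the support of $\delta_k$ and $1$ elsewhere. For large $\Lambda$, the costs are nonnegative and only $r$ and $\tilde r$ can be cheapest on $F$. The difference of their costs is $w_k\cdot(f-f^*)+\xi$. Hence $B$ is single-valued, and
$$B(f)=f^*-\sum_k\operatorname{sat}\big(w_k\cdot(f-f^*)\big)\,\delta_k,$$
where $\operatorname{sat}$ is the truncation to $[-\frac12,\frac12]$.

The dynamics~\eqref{eq:br} is thus a Lipschitz differential equation on $F$. Its only rest point is $f^*$, by the uniqueness property. Near $f^*$ it reads $\dot z=(J-\mathrm{id})z$, where $z=f-f^*$. A convergent solution must converge to $f^*$, so it eventually lies in $f^*+X^-$, where $X^-$ is the stable subspace of $J-\mathrm{id}$. This is a proper subspace of $X$. For each integer $n$, the time-$n$ map has a Lipschitz inverse on its image. The initial flows that reach $f^*+X^-$ at some integer time therefore form a null set in the affine hull $f^*+X$ of $F$.
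\end{proof}

\subsection{Reaction networks}

The proof of Proposition~\ref{prop:expand} applies to any matrix with entries in $\{0,1,-1\}$ and without twins. It yields a converse to the theorem of~\cite{DAJS} for such matrices.

Consider a reversible non-catalytic reaction network whose stoichiometric matrix has entries in $\{0,1,-1\}$. Suppose that one norm on the stoichiometric subspace makes the dynamics non-expansive for all kinetics allowed in~\cite{DAJS}. The kinetics can be chosen so that a given positive point is an equilibrium with Jacobian $-\sum_j\delta_jw_j^{\top}$, where the $\delta_j$ are the reaction vectors and each $w_j$ is any vector with the sign pattern of $\delta_j$. The exponentials of these Jacobians have norm at most $1$. In the limit, so does the exponential of $z\mapsto-tz_a\delta_a\delta$, for every $t>0$, every reaction vector $\delta$, and every $a$ in its support. Letting $t\to\infty$ shows that every pivot has norm at most $1$. By Proposition~\ref{prop:expand}, once twins are merged, no component of the stoichiometric matrix is tangled.

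\subsection{When the costs are constant}

The counterexamples behind Theorem~\ref{thm:main} use costs that vary over time. One may also ask which structures make~\eqref{eq:br} converge to a single flow for all \emph{constant} costs. Condition (iv) is sufficient, by Corollary~\ref{cor:cont}. The uniqueness property is necessary but, by Theorem~\ref{thm:example}, not sufficient. Theorem~\ref{thm:equiv} closes the gap for two-terminal digraphs and for rings. For the other networks that have the uniqueness property and a tangled component, this question remains open.

\end{document}
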